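\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\de}{\mathrm{d}}
\DeclareMathOperator*{\argmin}{argmin}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Exact Convergence and Its Limits in Multiscale\\ Transportation Networks with Feedback Tolls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the transportation model of Como and Maggistro, in which link densities $x$ are coupled with path preferences that follow a logit rule with parameter $\beta$ at rate $\eta$, under decentralized feedback tolls. Their main theorem places the limiting flows in a neighborhood of a perturbed Wardrop equilibrium. We prove that, on every network, the state converges exponentially to the equilibrium itself once $\eta(\beta+\|x(0)\|_1)$ is below a constant. If the best response is confined to a compact set of feasible preferences, as in the earlier proof, the term $\|x(0)\|_1$ can be dropped and convergence is global. In general, neither term can be dropped. In particular, a Braess network without tolls sustains queues of order $1/\eta$ for all small $\eta$, so the earlier global statement fails for the unrestricted logit rule. What does hold globally, for Lipschitz tolls, all $\eta$ and $\beta$, and every throughput below the min-cut capacity, is that the densities are bounded. The ultimate bound we obtain has the optimal order $1/\eta$.
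\end{abstract}

\section{Introduction}
Navigation services and electronic tolling let route choices react to congestion while that congestion is still evolving. Whether a toll produces an efficient traffic assignment is then a question about the stability of a feedback loop. The static theory of user equilibria and marginal cost pricing \cite{Beckmann} does not answer it.

Como, Savla, Acemoglu, Dahleh, and Frazzoli \cite{CSADF} modeled this loop on acyclic networks. They coupled conservation laws for the link densities with perturbed best response dynamics for the path preferences. Como and Maggistro \cite{CM} extended the model to networks with cycles and decentralized monotone tolls. The main theorems of both papers assert practical stability: the flows approach a neighborhood of an equilibrium, whose radius vanishes with the update rate $\eta$. Exact convergence is known when the traffic dynamics are neglected \cite{HS,CC}. With the traffic dynamics included, it was recently proved for parallel links, under an upper bound on the product of the logit parameter $\beta$ and the slope of the costs \cite{Garjani}. For replicator dynamics, stability conditions and examples of oscillations are given in \cite{BP}. We know of no exact convergence result for the model of \cite{CM} on general networks.

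In this paper, we prove such a result and determine, up to constants, how small $\eta$ has to be. Our first theorem gives exponential convergence when $\eta(\beta+\|x(0)\|_1)$ is small, and global exponential convergence for small $\eta\beta$ when the best response takes values in a compact set of feasible preferences. The proofs in \cite{CSADF,CM} rely on this last property. The logit rule has it when the throughput is below every link capacity, but not in the whole range below the min-cut capacity, for which \cite[Theorem~1]{CM} is stated. We show by a counterexample that the statement is false in that generality. We then prove a global result that does hold in the whole range and needs no separation of time scales: the densities are ultimately bounded, by a quantity of order $1/\eta$.

The convergence proof combines the Lyapunov functions of perturbed best response dynamics \cite{HS} by the composite method of Saberi and Khalil \cite{SK}. It also needs a Lyapunov function for the traffic dynamics that is common to all routing matrices, which we construct. The boundedness proof uses fluid limits \cite{Dai} and a potential of the type introduced by Cominetti, Correa, and Olver \cite{CCO} for Nash flows over time; see \cite{GRV} for an extension to tolls. The closest result to our boundedness theorem is reported in \cite[Sect.~10.42.1]{Senge}: below the min-cut capacity, queues are bounded in the instantaneous dynamic equilibria of \cite{GHS}. In that model every junction routes along currently shortest paths. Here the preferences lag behind the costs, and a junction may keep an outdated split for a time comparable to the queue lengths.

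Section~\ref{sec:model} recalls the model and Section~\ref{sec:main} states the results. Sections~\ref{sec:conv}, \ref{sec:bounded}, and \ref{sec:sharp} contain the proofs of the three theorems, and Section~\ref{sec:conclusion} concludes.

\subsection{Notation}
The transpose of $A$ is $A'$, the all-one vector is $\mathbf 1$, and $r_+=\max\{r,0\}$. The indicator of $v=o$ is $\delta^{(o)}_v$. A link \emph{leaves} a node set if its tail is in the set and its head is not. Differential inequalities are understood in integrated form; for locally Lipschitz functions this means that they hold almost everywhere.

\section{Model description}\label{sec:model}
\subsection{Transportation network}
Let $\mc G=(\mc V,\mc E)$ be a directed multigraph with $m$ links and no self-loops. Cycles are allowed. Link $i$ has tail $\theta_i$ and head $\kappa_i$. Let $\Gamma$ be the set of simple paths from an origin $o$ to a destination $d\neq o$, and let $A\in\{0,1\}^{\mc E\times\Gamma}$ be the link-path incidence matrix. Every node and every link lies on a path in $\Gamma$. Link $i$ has density $x_i$ and outflow $y_i=\varphi_i(x_i)$.

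\begin{assumption}\label{ass:phi}
Each $\varphi_i:\R_+\to\R_+$ is twice continuously differentiable, strictly increasing, and strictly concave, with $\varphi_i(0)=0$.
\end{assumption}

The capacity of link $i$ is $C_i=\sup\varphi_i\in(0,\infty]$, and $\mc F=\prod_i[0,C_i)$. The latency $\tau_i(y_i)=\varphi_i^{-1}(y_i)/y_i$, with $\tau_i(0)=1/\varphi_i'(0)$, is continuously differentiable and strictly increasing. If $C_i<\infty$, it diverges as $y_i\to C_i$. Users pay a toll $\omega_i(y_i)\ge0$ and perceive the cost $c_i=\tau_i+\omega_i$.

\begin{assumption}\label{ass:c}
Each $c_i$ is locally Lipschitz and strictly increasing on $[0,C_i)$.
\end{assumption}

This covers the Lipschitz monotone tolls of \cite{CM}. It also covers the marginal cost tolls $\omega_i(y_i)=y_i\tau_i'(y_i)$, for which $c_i(y_i)=1/\varphi_i'(x_i)$.

Traffic enters at $o$ at a rate $\lambda$ with $0<\lambda<C^*$, where $C^*$ is the min-cut capacity between $o$ and $d$. Path preferences belong to $\mc S_\lambda=\{z\in\R_+^\Gamma:\mathbf 1'z=\lambda\}$. We write $y^z=Az$, and we call $z$ \emph{feasible} if it belongs to
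\[
\mc Z=\{z\in\mc S_\lambda:\ y^z\in\mc F\}.
\]
This set is relatively open, and it is nonempty by the max-flow min-cut theorem. For $z\in\mc Z$, let $x_i^z=\varphi_i^{-1}(y^z_i)$. We denote by $\mc S_\lambda^\circ$ and $\mc Z^\circ$ the subsets of vectors with positive entries.

\subsection{Closed-loop dynamics}
The flow through node $v$ and the fraction of it that enters an outgoing link $i$ are
\[
f_v=\lambda\delta_v^{(o)}+\sum_{j:\kappa_j=v}y_j,\qquad
G_i(z)=y_i^z\Big/\sum_{j:\theta_j=\theta_i}y_j^z .
\]
With the inflows $u_i=G_i(z)f_{\theta_i}$, the dynamics of \cite{CM} are
\begin{equation}\label{sys}
\dot x=u-y,\qquad \dot z=\eta\,\big(F(c(y))-z\big),
\end{equation}
where $F$ is the logit rule
\begin{equation}\label{logit}
F(p)=\frac{\lambda\exp(-\beta A'p)}{\mathbf 1'\exp(-\beta A'p)} .
\end{equation}
We also allow more general best responses.

\begin{definition}
A \emph{$\beta$-perturbation} is a continuous function $h$ on a nonempty compact convex set $\mc Z_h\subseteq\mc S_\lambda$ that is strongly convex with modulus $1/(\lambda\beta)$ for the norm $\|\cdot\|_1$. Its best response is $F(p)=\argmin_{\alpha\in\mc Z_h}\{p'A\alpha+h(\alpha)\}$. The perturbation is \emph{feasible} if $\mc Z_h\subseteq\mc Z$.
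\end{definition}

Feasible perturbations are the admissible perturbations of \cite{CSADF,CM}, with strict convexity quantified and without smoothness requirements. By Pinsker's inequality, $h(z)=\beta^{-1}\sum_\gamma z_\gamma\log z_\gamma$ is a $\beta$-perturbation on $\mc S_\lambda$. Its best response is \eqref{logit}, its oscillation is $\lambda\log|\Gamma|/\beta$, and it is feasible exactly when $\lambda<\min_iC_i$. For every $\beta$-perturbation and every $\alpha\in\mc Z_h$,
\begin{equation}\label{growth}
p'AF(p)+h(F(p))\le p'A\alpha+h(\alpha)-\frac{\|\alpha-F(p)\|_1^2}{2\lambda\beta}.
\end{equation}
Adding two instances of \eqref{growth} gives $\|F(p)-F(\bar p)\|_1\le\lambda\beta\|p-\bar p\|_1$.

Initial conditions are always taken in $\R_+^{\mc E}\times\mc S_\lambda^\circ$, where the vector field is locally Lipschitz. Since
\begin{equation}\label{apriori}
\dot z\ge-\eta z,\qquad\|\dot z\|_1\le2\lambda\eta,\qquad \tfrac{\de}{\de t}\|x\|_1=\lambda-f_d\le\lambda,
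\end{equation}
solutions are unique and remain in this set for all $t\ge0$.

\section{Problem statement and main results}\label{sec:main}
For Lipschitz monotone tolls and the logit rule, \cite[Theorem~1]{CM} states that there are a flow $y^\beta\in\mc F$ and a function $\bar\delta$, with $\bar\delta(\eta)\to0$ as $\eta\to0$, such that
\begin{equation}\label{old}
\limsup_{t\to\infty}\|y(t)-y^\beta\|\le\bar\delta(\eta)\qquad\text{for all }(x(0),z(0))\in\R_+^{\mc E}\times\mc Z^\circ .
\end{equation}
We ask when $\bar\delta(\eta)$ can be replaced by zero, and what can be said for arbitrary parameters and initial conditions. Assumptions~\ref{ass:phi} and \ref{ass:c} are in force throughout. Define
\[
\Theta(z)=\sum_{i\in\mc E}\int_0^{y_i^z}c_i(r)\,\de r,\qquad\Psi=\Theta+h .
\]
The generalized Wardrop equilibrium $y^{(\omega)}$ is the common value of $Az$ over the minimizers $z$ of $\Theta$. The following standard facts are proved in the Appendix.

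\begin{proposition}\label{prop}
For the logit rule, and for every feasible perturbation, $\Psi$ has a unique minimizer $z^\beta$ on $\mc Z\cap\mc Z_h$. Put $y^\beta=Az^\beta$ and $x^\beta=\varphi^{-1}(y^\beta)$. Then $z^\beta=F(c(y^\beta))$. For the logit rule, $\Theta(z^\beta)\le\min\Theta+\lambda\log|\Gamma|/\beta$, and $y^\beta\to y^{(\omega)}$ as $\beta\to\infty$.
\end{proposition}

\begin{theorem}\label{thm:conv}
For every compact set $\mc K_0\subseteq\mc Z$ and every $\beta_0>0$ there is $\varepsilon>0$ such that, for all $\beta\ge\beta_0$, the solution of \eqref{sys} satisfies
\begin{equation}\label{conv}
\|x(t)-x^\beta\|_1+\|z(t)-z^\beta\|_1=O(e^{-\eta t/2})\qquad\text{as }t\to\infty
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(i)] $F$ is the logit rule, $z(0)\in\mc K_0$, and $\eta\,(\beta+\|x(0)\|_1)\le\varepsilon$.
\item[(ii)] $F$ is the best response of a $\beta$-perturbation with $\mc Z_h\subseteq\mc K_0$, the initial condition is arbitrary, and $\eta\beta\le\varepsilon$.
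\end{enumerate}
\end{theorem}

Case (ii) includes the logit rule when $\lambda<\min_iC_i$. There, \eqref{old} holds with $\bar\delta(\eta)=0$ for all $\eta\le\varepsilon/\beta$. For marginal cost tolls, $\Theta(z)=L(y^z)$, where $L(y)=\sum_iy_i\tau_i(y_i)$ is the total latency. Let $L^*=\min\Theta$ be its socially optimal value.

\begin{corollary}\label{cor}
Consider marginal cost tolls and the logit rule. Under the conditions of Theorem~\ref{thm:conv}, $\lim_{t\to\infty} L(y(t))\le L^*+\lambda\log|\Gamma|/\beta$. If $\lambda<\min_iC_i$, there are also $K,\eta_0>0$ such that, for all $\beta>0$, all $\eta\le\eta_0$, and all initial conditions,
\[
\limsup_{t\to\infty}L(y(t))\le L^*+K\eta+\lambda\log|\Gamma|/\beta .
\]
\end{corollary}

The next result has no smallness condition.

\begin{theorem}\label{thm:bounded}
Let $F$ be the logit rule, and let each $\omega_i$ be bounded on bounded subsets of $[0,C_i)$, as is the case for Lipschitz tolls. For every $r>0$ there is $K$ such that, for all $\eta>0$, all $\beta\ge r\eta$, and all initial conditions,
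\[
\limsup_{t\to\infty}\|x(t)\|_1\le K(1+1/\eta).
\]
In particular, all solutions are bounded for every $\eta>0$ and $\beta>0$.
\end{theorem}

Both theorems are sharp up to the values of the constants.

\begin{theorem}\label{thm:sharp}
Let $F$ be the logit rule and $\varphi_i(x_i)=C_i(1-e^{-x_i})$.
\begin{enumerate}
\item[(i)] There is a network with four links, marginal cost tolls, and $\lambda<\min_iC_i$ with the following property. Whenever $\eta\le1$ and $\eta\beta\ge92$, the equilibrium is unstable and almost no solution converges to it.
\item[(ii)] There are a network with five links and no tolls, a throughput $\lambda<C^*$, and a preference $z(0)\in\mc Z^\circ$ with the following property. For every $\beta>0$ and every $\eta\le\lambda^{-8}\min\{1,\beta\}$, some $x(0)$ with $\|x(0)\|_1\le3/\eta$ gives
\[
\limsup_{t\to\infty}x_1(t)\ge\frac1{5\eta}.
\]
\end{enumerate}
\end{theorem}

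\begin{remark}
In (ii), $\limsup_t y_1(t)$ tends to $C_1$ as $\eta\to0$. Hence \eqref{old} fails for every choice of $y^\beta\in\mc F$ and $\bar\delta$. The step of \cite{CM} that does not apply is Lemma~4 there, which takes the domain of the entropy to be a closed subset of $\mc Z$. That a restriction of this kind is needed for the method of proof was already noted in \cite{CSADF}.
\end{remark}

\section{Proof of Theorem \ref{thm:conv}}\label{sec:conv}
We first show that $x$ tracks $x^z$ while $z$ stays in a compact subset of $\mc Z$. We then show that this implies convergence, and finally that $z$ does stay in such a set. Let $R_{ij}=G_j(z)$ if $\kappa_i=\theta_j$, and $R_{ij}=0$ otherwise. The first lemma is a variant of \cite[Lemma~2]{CM}.

\begin{lemma}\label{lem:leak}
Let $z\in\mc S_\lambda^\circ$.
(a) For every nonempty $\mc U\subseteq\mc V\setminus\{d\}$, some link $j$ leaving $\mc U$ has $G_j(z)\ge1/m$.
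(b) Every nonempty $S\subseteq\mc E$ contains a link $i$ with $\sum_{j\in S}R_{ij}\le1-1/m$.
\end{lemma}
\begin{proof}
Let $\alpha>0$ be the total preference of the paths that meet $\mc U$. Each of them leaves $\mc U$, so $y_j^z\ge\alpha/m$ for some link $j$ leaving $\mc U$. Paths are simple, so the denominator of $G_j(z)$ is at most $\alpha$. This proves (a). For (b), let $\mc U$ be the set of heads of links in $S$. If $d\in\mc U$, take $i\in S$ with $\kappa_i=d$. Otherwise, the link $j$ given by (a) is not in $S$, and we take $i\in S$ with $\kappa_i=\theta_j$.
\end{proof}

Write $\tilde x=x-x^z$, $\tilde y=y-y^z$, and $\bar k=\max_i\varphi_i'(0)$.

\begin{lemma}\label{lem:track}
For every compact $\mc K\subseteq\mc Z$ there are a norm $N\ge\|\cdot\|_1$ and constants $a,b,\eta_0>0$, independent of $F$, with the following property. Suppose that $\eta\le\eta_0$ and that $z(t)\in\mc K$ on an interval starting at $t_0$. Then, on the part of this interval after $t_1=t_0+2\|\tilde x(t_0)\|_1/a$, the function $N=N(\tilde x(t))$ satisfies
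\begin{equation}\label{track}
N\le1,\qquad\dot N\le-aN+b\|\dot z\|_1 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\underline k=\min\{\varphi_i'(x_i^z+1):i\in\mc E,\ z\in\mc K\}>0$. Then
\[
\underline k\min\{|\tilde x_i|,1\}\le|\tilde y_i|\le\bar k|\tilde x_i|,\qquad\big\|\tfrac{\de}{\de t}x^z\big\|_1\le m\|\dot z\|_1/\underline k .
\]
The flow $y^z$ is stationary for the routing matrix $R$, so $\dot x=(R'-I)\tilde y$. Moreover, $\tilde x_i$ and $\tilde y_i$ have the same sign. Hence $X_S=\sum_{i\in S}|\tilde x_i|$ satisfies
\begin{equation}\label{XS}
\dot X_S\le\sum_{j\notin S}|\tilde y_j|-\sum_{i\in S}\Big(1-\sum_{j\in S}R_{ij}\Big)|\tilde y_i|+\frac m{\underline k}\|\dot z\|_1 .
\end{equation}
Put $\rho=\underline k/(2m^2\bar k)\le1/2$, $B_0=0$, and $B_k=\rho+\dots+\rho^k\le1$. Let $0<r\le1$, and suppose that a set $S$ of size $k\ge1$ maximizes $X_S-rB_{|S|}$ over all subsets of $\mc E$. Removing or adding one link shows that $|\tilde x_i|\ge r\rho^k$ for $i\in S$ and $|\tilde x_j|\le r\rho^{k+1}$ for $j\notin S$. By \eqref{XS} and Lemma~\ref{lem:leak}(b),
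\begin{equation}\label{drift}
\dot X_S\le m\bar kr\rho^{k+1}-\frac{\underline kr\rho^k}m+\frac m{\underline k}\|\dot z\|_1\le-ar+\frac m{\underline k}\|\dot z\|_1,\qquad a:=\frac{\underline k\rho^m}{2m}.
\end{equation}
Define
\[
W=\max_{S\subseteq\mc E}\{X_S-B_{|S|}\},\qquad N=\max_{S\ne\emptyset}X_S/B_{|S|},\qquad\eta_0=\frac{a\underline k}{4\lambda m}.
\]
By \eqref{apriori} and \eqref{drift} with $r=1$, we have $\dot W\le-a/2$ while $W>0$. Since $W(t_0)\le\|\tilde x(t_0)\|_1$, we get $W=0$, that is $N\le1$, from $t_1$ on. When $N>0$, a set attaining $N$ maximizes $X_S-NB_{|S|}$. Thus \eqref{drift} with $r=N$, divided by $B_{|S|}\in[\rho,1]$, gives \eqref{track} with $b=m/(\rho\underline k)$.
\end{proof}

When $z,\hat z\in\mc K$ and $N(\tilde x)\le1$, the flows $y$ and $A\hat z$ lie in a fixed compact subset of $\mc F$. So there is $\ell>0$, depending only on $\mc K$, such that
\begin{equation}\label{lip}
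\|c(y)-c(A\hat z)\|_1\le\ell\,\big(N(\tilde x)+\|z-\hat z\|_1\big).
\end{equation}

The initial preference need not belong to $\mc Z_h$. We therefore use an auxiliary solution $\hat z$ of $\dot{\hat z}=\eta(F(c(y(t)))-\hat z)$ with $\hat z(0)\in\mc Z_h$. It stays in $\mc Z_h$, and $\|z-\hat z\|_1\le2\lambda e^{-\eta t}$. Abbreviate $F=F(c(y))$. The point $\hat z(t+\epsilon)$ is a convex combination of $\hat z(t)$ and an average of values of $F$, the latter with weight $1-e^{-\eta\epsilon}$. Strong convexity and continuity of $h$ therefore give
\begin{equation}\label{hdot}
\frac{\de}{\de t}h(\hat z)\le\eta\Big(h(F)-h(\hat z)-\frac{\|F-\hat z\|_1^2}{2\lambda\beta}\Big).
\end{equation}

\begin{lemma}\label{lem:composite}
Suppose that $z(t)$ and $\hat z(t)$ belong to $\mc K$ for all large $t$, that $\eta\le\min\{\eta_0,a/2\}$, and that $\eta\beta\le a/(3\lambda\ell b)$. Then \eqref{conv} holds.
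\end{lemma}
\begin{proof}
Let $t$ be so large that \eqref{track} holds. Put $p=c(A\hat z)$, $\Delta=c(y)-p$, and $E=\Psi(\hat z)-\Psi(z^\beta)$. We have $\frac{\de}{\de t}\Theta(\hat z)=\eta p'A(F-\hat z)$ and, by convexity, $p'A(z^\beta-\hat z)\le\Theta(z^\beta)-\Theta(\hat z)$. Combining these with \eqref{hdot}, and with \eqref{growth} for the cost $p+\Delta$ and $\alpha=z^\beta$, we obtain
\begin{equation}\label{Edot}
\frac{\dot E}\eta\le-E-\frac{\|F-\hat z\|_1^2}{2\lambda\beta}+\Delta'A(z^\beta-F)-\frac{\|z^\beta-F\|_1^2}{2\lambda\beta}.
\end{equation}
The last two terms sum to at most $\lambda\beta\|\Delta\|_1^2/2$. By \eqref{lip}, this is at most $\lambda\beta\ell^2N^2+O(e^{-2\eta t})$. By \eqref{track},
\[
\frac{\de}{\de t}N^2\le-aN^2+\frac{b^2}a\|\dot z\|_1^2\le-aN^2+\frac{2b^2\eta^2}a\|F-\hat z\|_1^2+O(e^{-2\eta t}).
\]
Let $\mc L=E+\mu N^2$ with $\mu=a/(4\lambda b^2\eta\beta)$. The terms in $\|F-\hat z\|_1^2$ cancel, and the hypotheses give $\lambda\ell^2\eta\beta\le a\mu/2$. Hence
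\[
\dot{\mc L}\le-\eta E-(a\mu-\lambda\ell^2\eta\beta)N^2+O(e^{-2\eta t})\le-\eta\mc L+O(e^{-2\eta t}),
\]
so that $\mc L=O(e^{-\eta t})$. The claim follows because $E\ge\|\hat z-z^\beta\|_1^2/(2\lambda\beta)$ and $z\mapsto x^z$ is Lipschitz on $\mc K$.
\end{proof}

\begin{lemma}\label{lem:confine}
There are a compact set $\mc K\subseteq\mc Z$ and $\varepsilon>0$, depending only on the network, the tolls, $\lambda$, $\mc K_0$, and $\beta_0$, such that $z(t)\in\mc K$ for all $t\ge0$ in case (i) of Theorem~\ref{thm:conv}.
\end{lemma}
\begin{proof}
For $z\in\mc Z$ and $p=c(Az)$, define the gap functions
\[
g(z)=\max_{\alpha\in\mc S_\lambda}p'A(z-\alpha),\qquad
g_\beta(z)=p'Az+h(z)-\min_{\alpha\in\mc S_\lambda}\{p'A\alpha+h(\alpha)\}\ge0 .
\]
They differ by at most $g_0=\lambda\log|\Gamma|/\beta_0$. Fix $z^\circ\in\mc Z$. Then $g(z)\ge\sum_ic_i(y_i^z)(y_i^z-y_i^{z^\circ})$. Each summand is bounded below, and the $i$-th one diverges as $y_i^z\to C_i$. So the sublevel sets of $g$ are compact subsets of $\mc Z$. Let $\mc K_1\subseteq\mc Z$ be a compact relative neighborhood of $\mc K_0$, and put
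\[
\mc K=\{z\in\mc Z:\ g(z)\le\max\nolimits_{\mc K_1}g+2g_0+2\}.
\]
Apply Lemma~\ref{lem:track} to $\mc K$ with $t_0=0$. We have $\eta\le\varepsilon/\beta_0$ and $\eta t_1=O(\varepsilon)$. For small $\varepsilon$, \eqref{apriori} then gives $z(t)\in\mc K_1$ on $[0,t_1]$. After $t_1$, and as long as $z\in\mc K$,
\begin{equation}\label{Nbound}
N\le e^{-a(t-t_1)}+2\lambda b\eta/a .
\end{equation}
Let $\bar F=F(p)$ and $\Delta=c(y)-p$. By the envelope theorem,
\[
\dot g_\beta=\Big(p'A\dot z+\frac{\de}{\de t}h(z)\Big)+\dot p'A(z-F)+\dot p'A(F-\bar F).
\]
By \eqref{hdot} and the optimality of $F$ for the cost $p+\Delta$, the first term is at most $-\eta g_\beta+\eta\lambda\|\Delta\|_1$. The second equals $-\eta^{-1}\sum_i\dot p_i\dot y_i^z$, which is nonpositive because the costs are increasing. The third is at most $2\lambda\ell\eta\cdot\lambda\beta\|\Delta\|_1$. Since $\|\Delta\|_1\le\ell N$ and $\beta\ge\beta_0$, we get $\dot g_\beta\le-\eta g_\beta+K\eta\beta N$, with $K$ independent of $\eta$, $\beta$, and the initial condition. Integrating with \eqref{Nbound},
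\[
g_\beta(z(t))\le g_\beta(z(t_1))+K\eta\beta(1+2\lambda b)/a\le g_\beta(z(t_1))+1
\]
for small $\varepsilon$. Thus $g(z(t))\le\max_{\mc K_1}g+2g_0+1$, and $z$ never reaches the boundary of $\mc K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
In case (i), take $\hat z=z$ and the set $\mc K$ of Lemma~\ref{lem:confine}. In case (ii), let $\mc K\subseteq\mc Z$ be a compact relative neighborhood of $\mc K_0$. Then $\hat z(t)\in\mc K_0$ for all $t$, and $z(t)\in\mc K$ for large $t$. In both cases Lemma~\ref{lem:composite} applies if $\varepsilon$ is small enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first claim follows from Theorem~\ref{thm:conv} and Proposition~\ref{prop}. For the second, take $\mc K=\mc S_\lambda$ and $\hat z=z$. By \eqref{apriori} and \eqref{track}, $\limsup_t N\le2\lambda b\eta/a$. By \eqref{Edot} and \eqref{lip}, $\dot E\le-\eta E+\eta\lambda\ell N$. Hence $\limsup_t E=O(\eta)$, uniformly in $\beta$. Finally, $\Theta(z)\le L^*+E+\lambda\log|\Gamma|/\beta$ and $|L(y)-\Theta(z)|=O(N)$.
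\end{proof}

\section{Proof of Theorem \ref{thm:bounded}}\label{sec:bounded}
We begin with the set $\mc E_\infty$ of links of infinite capacity, if there are any. Put $r_{m+1}=0$, and choose $r_m,\dots,r_1>0$ successively so that
\[
\frac1m\min_{i\in\mc E_\infty}\varphi_i(r_k)\ge1+\lambda+\sum_{j\notin\mc E_\infty}C_j+\sum_{j\in\mc E_\infty}\varphi_j(r_{k+1}).
\]
Consider $\max_{S\subseteq\mc E_\infty}\{\sum_{i\in S}x_i-r_1-\dots-r_{|S|}\}$. A maximizer of size $k\ge1$ has $x_i\ge r_k$ on $S$ and $x_j\le r_{k+1}$ on $\mc E_\infty\setminus S$. By Lemma~\ref{lem:leak}(b), the maximum decreases at rate at least one until it vanishes, and it then stays zero. We consider only solutions on which it vanishes. On these, the densities on $\mc E_\infty$, all flows, and all tolls are bounded by constants independent of $\eta$ and $\beta$.

The next lemma says that traffic cannot be trapped, however fast the routing changes.

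\begin{lemma}\label{lem:escape}
There is $\varsigma>0$ with the following property. Let $C_i<\infty$, let $\mc D$ be a node set that contains $d$ but not $\kappa_i$, and suppose that $y_i\ge C_i/2$ on $[t,t+|\mc V|]$. Then some link $j$ with $\theta_j\notin\mc D$ and $\kappa_j\in\mc D$ has $y_j\ge\varsigma$ on $[t+|\mc V|-1,t+|\mc V|]$.
\end{lemma}
\begin{proof}
Start with $\mc U_0=\{\kappa_i\}$ and $\varsigma_0=C_i/2$. Suppose that $\mc U_k$ consists of $k+1$ nodes outside $\mc D$, each with $f_v\ge\varsigma_k$ on $[t+k,t+|\mc V|]$. By Lemma~\ref{lem:leak}(a), some link $j$ leaving $\mc U_k$ receives a total inflow of at least $\varsigma_k/m^2$ during $[t+k,t+k+1]$. Since $\dot x_j\ge u_j-\bar kx_j$, we have $y_j\ge\varsigma_{k+1}$ on $[t+k+1,t+|\mc V|]$, for a constant $\varsigma_{k+1}\in(0,\varsigma_k]$. If $\kappa_j\in\mc D$ we are done, because $k+1\le|\mc V|-1$. Otherwise, add $\kappa_j$ to $\mc U_k$ and repeat.
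\end{proof}

\begin{lemma}\label{lem:halve}
There are $T$ and $n_0$ such that, if $\beta\ge r\eta$ and $n:=\|x(0)\|_1\ge n_0(1+1/\eta)$, then $\|x(Tn)\|_1\le n/2$.
\end{lemma}
\begin{proof}
Consider any sequence of parameters and solutions with $\beta\ge r\eta$, $n\to\infty$, and $\eta n\to\infty$. Along a subsequence:
\begin{itemize}
\item $x(ns)/n$ converges locally uniformly to a Lipschitz function $q(s)$;
\item $u(ns)$ and $y(ns)$ have weak-$*$ limits, which we again call $u$ and $y$;
\item $-(\eta n)^{-1}\log(z_\gamma(ns)/\lambda)$ converges pointwise to some $\chi_\gamma(s)\in[0,\infty]$.
\end{itemize}
The last point follows from Helly's theorem, since by \eqref{apriori} this function minus $s$ is nonincreasing. It suffices to prove that $q(T)=0$ for some $T$ that does not depend on the sequence.

The limit satisfies $\dot q=u-y$ and conservation of flow at the nodes, and $y_i=C_i$ almost everywhere on $\{q_i>0\}$. The costs divided by $n$ converge locally uniformly to $p_i=q_i/C_i$, with $p_i=q_i=0$ on $\mc E_\infty$. Considering separately the cases $q_i>0$ and $q_i=0$, we get
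\begin{equation}\label{up}
u_i=y_i(1+\dot p_i)\qquad\text{almost everywhere.}
\end{equation}
Let $\pi_v(s)$ be the distance from $o$ to $v$ for the link lengths $p(s)$.

\emph{The active subnetwork.} Let $\mc H(s)$ and $\mc D(s)$ be the sets of links and of nodes on the paths $\gamma$ with $\chi_\gamma(s)=0$. Such a path exists, since $\max_\gamma z_\gamma\ge\lambda/|\Gamma|$. If $\gamma$ is not a shortest path at time $s>0$, there is $\delta>0$ such that $F_\gamma\le\lambda e^{-\beta n\delta}$ on $[n(s-\delta),ns]$ for large $n$. Then $z_\gamma(ns)\le\lambda(e^{-\eta n\delta}+e^{-r\eta n\delta})$, so $\chi_\gamma(s)>0$. Therefore the nonnegative Lipschitz function $p_i+\pi_{\theta_i}-\pi_{\kappa_i}$ vanishes when $i\in\mc H(s)$. It follows that, almost everywhere,
\begin{equation}\label{tight}
\dot p_i=\dot\pi_{\kappa_i}-\dot\pi_{\theta_i},\qquad i\in\mc H .
\end{equation}
If $\theta_i\in\mc D(s)$ and $i\notin\mc H(s)$, then $G_i(z(ns))\to0$. By dominated convergence, $u_i=0$ for almost every such $s$. Let $\mc B$ be the set of links outside $\mc H$ with head in $\mc D$. Conservation of flow becomes
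\begin{equation}\label{balance}
\sum_{i\in\mc H:\,\theta_i=v}u_i=\lambda\delta_v^{(o)}+\sum_{i\in\mc H\cup\mc B:\,\kappa_i=v}y_i,\qquad v\in\mc D\setminus\{d\}.
\end{equation}

\emph{The potential.} Let $\Phi=\|q\|_1-\lambda\pi_d$. Each set $\{v:\pi_v\le\varrho\}$ with $0\le\varrho<\pi_d$ is a cut. Integrating its capacity over $\varrho$ gives $\|q\|_1\ge C^*\pi_d$ whenever $\pi_d>0$. Hence $\Phi\ge(1-\lambda/C^*)\|q\|_1$, while $\Phi(0)\le1$. Multiply \eqref{balance} by $e^{\dot\pi_v}$ and sum over $v$. Using \eqref{up}, \eqref{tight}, and $\pi_o=0$, we obtain
\[
e^{\dot\pi_d}f_d=\lambda+\sum_{i\in\mc B}e^{\dot\pi_{\kappa_i}}y_i+\sum_{i\in\mc H}e^{\dot\pi_{\theta_i}}y_i\,\big(e^{\dot p_i}-1-\dot p_i\big).
\]
All flows and derivatives here are bounded by fixed constants. Also, $e^{-\dot\pi_d}\ge1-\dot\pi_d$ and $y_i\dot p_i=u_i-y_i$. So, for a fixed $\varsigma'>0$,
\[
\dot\Phi=\lambda-f_d-\lambda\dot\pi_d\le-\varsigma'D^2,\qquad D:=\sum_{i\in\mc B}y_i+\sum_{i\in\mc H}|u_i-y_i| .
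\]

\emph{A lower bound on $D$ when $q\neq0$.} Suppose first that $q_i>0$ for some $i\notin\mc H$. If $\kappa_i\in\mc D$, then $D\ge C_i$. If not, pass to the limit in Lemma~\ref{lem:escape} on the open set $\{q_i>0\}$, for each of the finitely many possible sets $\mc D$. This gives $D\ge\varsigma/|\mc V|$ almost everywhere.

Suppose instead that every link with $q_i>0$ is in $\mc H$. Then $\pi_d>0$, so $\mc U=\{v:\pi_v=0\}$ is a cut. Every link leaving $\mc U$ has $q_i>0$, so it is in $\mc H$ and carries $y_i=C_i$. No link of $\mc H$ enters $\mc U$ from outside. Summing \eqref{balance} over $\mc U\cap\mc D$ gives $D\ge C^*-\lambda$.

Thus $\dot\Phi\le-1/T$ almost everywhere on $\{q\ne0\}$, for a fixed $T$. It follows that $q(T)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $n_1=n_0(1+1/\eta)$. By Lemma~\ref{lem:halve}, $\|x\|_1$ drops to $n_1$ or below in finite time. Whenever it equals $n_1$, it is at most $n_1/2$ after a further time $Tn_1$. By \eqref{apriori}, it is at most $(1+\lambda T)n_1$ in between.
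\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
\subsection{Instability for large $\eta\beta$}
Take $\lambda=2$ and two disjoint routes, each consisting of a link of capacity $7$ followed by a link of capacity $3$. By symmetry, every link carries unit flow at equilibrium, for every $\beta$. There, the derivatives $\varphi_i'$ along a route are $6$ and $2$, and the derivatives of the cost $e^{x_i}/C_i$ with respect to $x_i$ are $1/6$ and $1/2$. On perturbations that are opposite on the two routes, the linearization is
\[
\dot\xi_1=\zeta-6\xi_1,\qquad\dot\xi_2=6\xi_1-2\xi_2,\qquad\dot\zeta=-\eta\zeta-\eta\beta\,(\xi_1/6+\xi_2/2).
\]
Its characteristic polynomial is $(s+\eta)(s+2)(s+6)+\eta\beta(s+20)/6$. By the Routh--Hurwitz criterion, it has roots with positive real part if
\[
\eta\beta\,(12-\eta)>48(\eta+2)(\eta+6).
\]
This holds when $\eta\le1$ and $\eta\beta\ge92$. By the center-stable manifold theorem, the initial conditions attracted to the equilibrium then form a null set. This proves part (i).

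\subsection{Persistent queues for small $\eta$}
Take the Braess network with links $1=(o,v_1)$, $2=(o,v_2)$, $3=(v_1,v_2)$, $4=(v_1,d)$, $5=(v_2,d)$ and capacities
\[
C_1=\lambda-1+\lambda^{-2},\quad C_2=1,\quad C_3=2\lambda,\quad C_4=\lambda-2+\lambda^{-2},\quad C_5=2 ,
\]
where $\lambda$ is large. Then $C^*=\lambda+\lambda^{-2}$. The paths are $\gamma_0=(1,4)$, $\gamma_1=(2,5)$, and $\gamma_2=(1,3,5)$, with preferences $z_0,z_1,z_2$.

In the solution we construct, $z_1$ and $z_2$ rise in short bursts and decay in between. If the two bursts are suitably timed, their interaction amplifies the oscillation enough to offset the decay. We maintain the timing by a shooting argument of the ``stretching along paths'' type \cite{PZ}.

Throughout, $\eta\le\lambda^{-8}\min\{1,\beta\}$. The symbols $O$ and $o$ refer to $\lambda\to\infty$, uniformly in $\eta$, $\beta$, and the initial states considered. A term is \emph{negligible} if it is $O(\lambda^{-4})$. We use the time $s=\eta t$, to which dots now refer, and put $q=\eta x$. Then $\dot q=u-y$ and $\dot z=F-z$, where
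\[
u_1=\lambda-z_1,\quad u_2=z_1,\quad u_3=\frac{y_1z_2}{\lambda-z_1},\quad u_4=y_1-u_3,\quad u_5=y_2+y_3 .
\]
The set $\{x_3\le1\}$ is forward invariant, and we work in it. Define
\[
M=q_1+q_2,\qquad U=\lambda\,(q_2-q_1/C_1),\qquad V=\lambda\,(q_3+q_5-2q_4/C_4).
\]
Then
\begin{equation}\label{UV}
\frac{\dot U}\lambda=z_1-y_2-\frac{\dot q_1}{C_1},\qquad
\frac{\dot V}\lambda=u_3+y_2-y_5-\frac{2\dot q_4}{C_4},\qquad
\dot M\ge1-y_2-\lambda^{-2}.
\end{equation}
We use two facts repeatedly. First, $C_i-y_i$ is negligible whenever $q_i\ge\sqrt\eta$. Second, since $|\tau_i-x_i/C_i|\le1$, the three path costs equal
\begin{equation}\label{costs}
(0,\ U+V/2,\ V/2)
\end{equation}
divided by $\lambda\eta$, up to a common term and $O(1)$. So $F_j$ is negligible whenever entry $j$ of \eqref{costs} exceeds the smallest entry by a fixed amount.

\emph{Step 1: constants.} Let $H(w)=w-\log(1+w)$. For $w>0$, let $\nu(w)\in(0,1)$ solve $H(-\nu)=H(w)$. The function $\nu(\cdot)$ is increasing. The function $H(w)-H(-3w/5)$ vanishes at $0$, increases on $[0,2/3]$, decreases afterwards, and equals $8/5-\log5<0$ at $w=1$. So it has a root $w_*\in(2/3,1)$, and
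\begin{equation}\label{fixed}
\tfrac53\nu(w)>w\quad\text{for }0<w<w_*,\qquad\tfrac53\nu(w)<w\quad\text{for }w_*<w\le1 .
\end{equation}
Moreover, $w_*^2/4<H(w_*)<w_*^2/2$. Fix $Q\in(w_*^2/4,H(w_*))$, and put $\nu_*=3w_*/5$ and $\xi_*=8w_*^2/25$.

For $(\nu,\xi)$ near $(\nu_*,\xi_*)$, and $M$ near or above $w_*^2/2$, define $J\ge0$ and $w_1,w_2>0$ by
\begin{equation}\label{burst}
J=(\xi+\nu^2/2-M)_+,\qquad w_1^2=\nu^2+2\xi-2J,\qquad w_2^2=3\nu^2+2\nu w_1+2J-4\xi .
\end{equation}
Then $w_1^2\le2M$, with equality if $J>0$, and
\begin{equation}\label{diff}
w_2^2-w_1^2=(5\nu-3w_1)(\nu+w_1)-2J .
\end{equation}
Suppose that $\nu=\nu_*$ and $M\ge w_*^2/2$. At $\xi=\xi_*$ we have $J=0$ and $w_1=w_2=w_*$. For small $\delta>0$, the quantity \eqref{diff} is positive at $\xi=\xi_*-\delta$ and negative at $\xi=\xi_*+\delta$, uniformly in $M$.

Choose $\delta$ small, then $w_-<w_*<w_+$ close to $w_*$, and then, using \eqref{fixed}, numbers $M_0$ and $M_1$ with
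\[
w_-<\sqrt{2M_0}<\sqrt{2M_1}<\tfrac53\nu(w_-).
\]
For a state of the system, put $\nu=1-z_1$ and $\xi=(V-U)/3$. Let $\mc W$ be the set of states with
\[
\min\{U,V\}=1,\quad|\xi-\xi_*|\le\delta,\quad\nu(w_-)\le\nu\le\nu(w_+),\quad|z_1-z_2|\le\lambda^{-1/2},\quad M\ge M_0,\quad q_4\ge Q .
\]
Our choices, which do not depend on $\lambda$, can be made so that two things hold on $\mc W$. First, $(w_1,w_2,J)$ is as close to $(w_*,w_*,0)$ as we wish. Second, $w_2-w_1$ is bounded away from zero on the faces $\xi=\xi_*\mp\delta$, with sign $\pm$. In particular, we may assume that, with fixed margins,
\begin{equation}\label{ineq}
0<\xi<M_0,\qquad2\xi-\nu(\nu+w_1)-J<0,\qquad w_2^2<4Q,\qquad H(w_1)<M_0,\qquad M_0>1/5 .
\end{equation}

\emph{Step 2: the burst.} Start in $\mc W$ and use the time $\sigma=\lambda s$, on a fixed bounded interval. There, $z_1$ and $z_2$ are $O(1)$ and $\dot q_1\ge-O(1)$. So $q_1$ stays away from zero, and $C_1-y_1$ is negligible. Consequently $u_3=z_2+O(1/\lambda)$ and $u_4-C_4=O(1)$, and both $q_1$ and $q_4$ vary by $O(1/\lambda)$.

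By \eqref{UV}, the functions $z_1$, $z_2$, $U$, $V$, and $I=\int_0^\sigma(1-y_2)$ are uniformly Lipschitz in $\sigma$. Take a uniform limit along any sequence with $\lambda\to\infty$ on which the initial value of $M$ converges in $[M_0,\infty]$. Recall that $\lambda q_2=U+\lambda q_1/C_1$ and $\lambda q_5\ge V+2Q-o(1)$. As long as $V>-2Q$, the limit therefore satisfies
\[
\frac{\de z_j}{\de\sigma}=\phi_j,\qquad
\frac{\de U}{\de\sigma}=z_1-1+\frac{\de I}{\de\sigma},\qquad
\frac{\de V}{\de\sigma}=z_2-1-\frac{\de I}{\de\sigma},\qquad U\ge-M .
\]
Here $I$ is nondecreasing and increases only when $U=-M$, and $(\phi_0,\phi_1,\phi_2)$ is a probability vector supported on the smallest entries of \eqref{costs}. Initially, $U=1$, $V=1+3\xi$, and $z_1=z_2=1-\nu$. This system has a unique solution, with four phases.
\begin{enumerate}
\item The path $\gamma_0$ is cheapest. Both $U$ and $V$ fall at rate $\nu$, until $U=-\xi>-M$ and $V=2\xi$.
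\item The path $\gamma_1$ is cheapest, and $z_1$ rises at unit rate. The variable $U$ falls to $\max\{-\xi-\nu^2/2,-M\}$, so the total increase of $I$ is $J$. It returns to zero after a time $\nu+w_1$, when $z_1=1+w_1$ and $V=2\xi-\nu(\nu+w_1)-J<0$. To see that $\gamma_1$ is strictly cheapest in between, note that $U$ is nonincreasing and $U+V/2$ is decreasing while $z_1\le1$, and that both are convex afterwards.
\item The path $\gamma_2$ is cheapest, since $U>0>V$, and $z_2$ rises at unit rate. The variable $V$ reaches its minimum $-w_2^2/2>-2Q$ and returns to zero when $z_2=1+w_2$. This is the last formula in \eqref{burst}.
\item The path $\gamma_0$ is cheapest, and $U$ and $V$ rise at the rates $w_1$ and $w_2$.
\end{enumerate}
At each switch, the relevant cost difference crosses zero with a nonzero slope that does not depend on $\phi$. This gives uniqueness. Since the sequence was arbitrary, there is a fixed $\sigma_0$ such that, at time $s_0=\sigma_0/\lambda$ and uniformly on $\mc W$,
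\begin{equation}\label{after}
z_j=1+w_j+o(1)\ \ (j=1,2),\qquad2\le U,V\le O(1),\qquad\int_0^{s_0}(1-y_2)\,\de s=\frac{J+o(1)}\lambda .
\end{equation}

\emph{Step 3: the decay.} Let $s_1$ be the first time after $s_0$ at which $\min\{U,V\}=1$. Consider a bounded part of $[s_0,s_1]$. There, $F_1$, $F_2$, $1-y_2$, and $2-y_5$ are negligible. In particular, $z_j(s)=z_j(s_0)e^{s_0-s}$ for $j=1,2$, up to a negligible term.

As long as $q_1\ge\sqrt\eta$, we have $\dot q_1=O(1)$, $u_3=z_2+O(1/\lambda)$, and
\begin{equation}\label{q4}
\dot q_4\ge1-z_2-O(1/\lambda).
\end{equation}
Equality holds in \eqref{q4}, up to $O(1/\lambda)$, when $q_4\ge\sqrt\eta$. Hence $|q_4(s)-q_4(s_0)|\le O(s-s_0)+\sqrt\eta$. Integrating \eqref{UV} gives
\begin{equation}\label{flight}
U(s)=U(s_0)+\lambda\int_{s_0}^s(z_1-1)+O(s-s_0)+o(1),
\end{equation}
and the same formula holds for $V$ with $z_2$ in place of $z_1$. Up to a negligible term,
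\[
\int_{s_0}^s(z_j-1)=H(z_j(s_0)-1)-H(z_j(s)-1).
\]
Thus $U/\lambda\le H(w_1)+o(1)$. By \eqref{UV} and \eqref{ineq}, $q_1=(M-U/\lambda)/(1+1/C_1)$ stays away from zero, so the condition on $q_1$ is never violated.

The $j$-th integral is concave in $s$, starts with slope $w_j+o(1)$, and returns to zero when $z_j=1-\nu(w_j)+o(1)$. So $s_1$ is within $o(1)$ of the earlier of the two return times. In particular, it is bounded and bounded away from zero. Because $w_1$ and $w_2$ are close to $w_*$, both $z_1(s_1)$ and $z_2(s_1)$ are close to $1-\nu_*$. Integrating \eqref{q4} from the time at which $z_2=1$ gives
\[
q_4(s_1)\ge H(z_2(s_1)-1)-o(1)>Q ,
\]
since $H(-\nu_*)=H(w_*)>Q$. By \eqref{UV}, both $\dot U$ and $\dot V$ are then negative at $s_1$. Therefore the map $P$ that sends a state in $\mc W$ to the state at time $s_1$ is continuous. We mark values at $s_1$ with a superscript $+$. Subtracting the two versions of \eqref{flight},
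\begin{equation}\label{xi}
3\xi^+=\lambda\,\big(z_2(s_0)-z_1(s_0)\big)\big(1-e^{s_0-s_1}\big)+O(1).
\end{equation}

\emph{Step 4: if $|\xi^+-\xi_*|\le\delta$, the new state is in $\mc W$.} By \eqref{xi}, $z_1-z_2=O(1/\lambda)$ on $[s_0,s_1]$. So $|z_1^+-z_2^+|\le\lambda^{-1/2}$, and \eqref{diff} is $o(1)$. Considering separately $J=0$ and $J>0$, we find
\[
w_1=\min\{5\nu/3,\sqrt{2M}\}+o(1).
\]
By \eqref{fixed} and the choice of $M_0$, this minimum lies in the compact subinterval $[\sqrt{2M_0},\frac53\nu(w_+)]$ of $(w_-,w_+)$. Hence $\nu^+=\nu(w_1)+o(1)$ is in the required range. We have already shown that $q_4^+>Q$.

Finally, \eqref{UV} and \eqref{after} give $M^+\ge M+(J-o(1))/\lambda$. If $M>M_1$, this yields $M^+\ge M_0$. If $M\le M_1$, then $5\nu-3w_1\ge5\nu(w_-)-3\sqrt{2M_1}>0$. Since \eqref{diff} is $o(1)$, the number $J$ is then bounded away from zero, and $M^+\ge M\ge M_0$.

\emph{Step 5: shooting.} Fix $\lambda$ large. Call a continuous path in $\mc W$ a \emph{crossing} if it joins the two faces $\xi=\xi_*\pm\delta$. By Step~1, \eqref{after}, and \eqref{xi}, the map $P$ sends the two ends of a crossing to states where $\xi^+$ has order $\lambda$ and opposite signs. By continuity and Step~4, every crossing has a subpath whose image under $P$ is again a crossing.

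Consider the initial states with
\[
z_1=z_2=1-\lambda^{-2}/3,\quad q_1=q_4=1,\quad q_3=0,\quad U=\lambda H(w_*),\quad V=U+\zeta,\qquad|\zeta|\le\sqrt\lambda .
\]
They have $z(0)\in\mc Z^\circ$. They also have $\|q(0)\|_1\le3$, because $H(w_*)<H(1)<1/3$. The estimates of Step~3 apply to them with $s_0=0$. These solutions reach $\min\{U,V\}=1$, continuously in $\zeta$, with
\[
\nu=\nu_*+o(1),\qquad3\xi=\zeta+O(1),\qquad M>M_0,\qquad q_4>Q,
\]
and with $z_1-z_2$ negligible. So some compact interval of values of $\zeta$ produces a crossing.

Iterating, we obtain nested compact intervals of values of $\zeta$ whose solutions visit $\mc W$ at least $1,2,3,\dots$ times. For $\zeta$ in their intersection, the solution visits $\mc W$ at arbitrarily large times. On $\mc W$ we have $\eta x_1=q_1\ge M_0-o(1)>1/5$. This proves part (ii). \qed

\section{Conclusion}\label{sec:conclusion}
In the multiscale model with decentralized monotone tolls, slow updating gives exact exponential convergence. The update rate has to be small compared with $1/\beta$ and, for the unrestricted logit rule, compared with the inverse of the initial mass. Both requirements are sharp in order. Without them, the network still carries every throughput below the min-cut capacity with bounded densities, but it may retain queues of order $1/\eta$ forever.

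Two questions remain open. Theorem~\ref{thm:bounded} does not cover tolls that diverge at capacity, such as marginal cost tolls. It would also be useful to characterize the topologies on which the logit dynamics converge globally for small $\eta$ at every throughput below the min-cut capacity.

\appendix[Proof of Proposition \ref{prop}]
For a feasible perturbation, $\Psi$ is continuous and strictly convex on the compact set $\mc Z_h$, so it has a unique minimizer. For the logit rule, extend $\Theta$ to the closure $\overline{\mc Z}$, with values in $[0,\infty]$. The extension is lower semicontinuous, so $\Theta$ and $\Psi$ attain their minima on $\overline{\mc Z}$. Along a segment from a point of $\mc Z$ to a point of $\overline{\mc Z}\setminus\mc Z$, the derivative of $\Theta$ tends to $+\infty$, while that of $h$ is nondecreasing. Hence all minimizers belong to $\mc Z$, and that of $\Psi$ is unique.

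Since $\nabla\Theta(z)=A'c(Az)$, the optimality condition for $z^\beta$ reads $z^\beta=F(c(y^\beta))$. For the logit rule, the bound on $\Theta(z^\beta)$ follows from the bound on the oscillation of $h$. Finally, $\Theta$ is a lower semicontinuous, strictly convex function of $Az$ on the compact set $A\overline{\mc Z}$. So every limit point of $y^\beta$ as $\beta\to\infty$ is its unique minimizer $y^{(\omega)}$. \qed

\end{document}
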